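\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\varsigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\err}{\mathfrak{e}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Nonlinear wave turbulence]{Nonlinear wave turbulence convergence results\\ for three-wave systems over long times}
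\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a three-wave system introduced by Faou: a Kadomtsev--Petviashvili equation with bounded frequencies on a torus of size $N$, with a nonlinearity of size $\eps$ and a noise of strength $\delta$ on the phases of the Fourier modes. For random phase data far from equilibrium, we prove that the mean action of every mode converges to the solution of the nonlinear wave kinetic equation, on any interval of kinetic time on which this solution is bounded. The noise may be as weak as $\eps^{2-\kappa}$, for any $\kappa>0$, and $N$ may be any negative power of $\eps$ such that $N\delta\to\infty$. For small fluctuations around the Rayleigh--Jeans spectrum, we derive the linearized equation in the same range of noise, with no upper bound on $N$ and no coarse graining.
\end{abstract}

\maketitle
\tableofcontents

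\section{Introduction}

This paper concerns three-wave systems of the form
\begin{equation}\label{intro}
\dd V_k=i\omega_kV_k\,\dd t+\eps B(V,V)_k\,\dd t+i\sqrt{2\delta}\,V_k\circ\dd W_k .
\end{equation}
The frequency $k$ runs over a grid of mesh $1/N$ in a bounded subset of $\R^2$, and $\omega_k$ is the Kadomtsev--Petviashvili (KP) dispersion relation. The quadratic term $B$ is a Hamiltonian convolution, and the Brownian motions $W_k$ rotate the modes without changing their moduli. We are interested in the limit of large volume ($N\to\infty$), weak nonlinearity ($\eps\to0$) and weak noise ($\delta\to0$). The prediction of wave turbulence theory \cite{Naz} is that $\E|V_k(t/\eps^2)|^2$ then follows a quadratic kinetic equation $\partial_tn=\cC(n)$, in which only resonant triads interact.

Faou \cite{Faou} introduced this model and proved a linearized form of the prediction. His initial spectrum is $\gamma_k+N^{-\alpha}g_0(k)$, where $\gamma$ is the Rayleigh--Jeans equilibrium and $1\le\alpha\le2$. He shows that the fluctuations, multiplied by $N^\alpha$ and averaged over cells of side $h\le\delta^2$, follow the linearized kinetic equation up to an error
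\begin{equation}\label{faouerror}
C\Big(\frac{\eps}{h\delta^2}+\frac1{h\delta N}+\sqrt\delta\Big).
\end{equation}
This is small only if $\delta\gg\eps^{1/4}$ and $N\gg\delta^{-3}$. The derivation of the nonlinear equation is left there as an open problem.

Our main result solves this problem. Take independent modes with uniform phases and any Lipschitz spectrum $n_0$, and suppose that the solution $n$ of the kinetic equation is bounded on $[0,T]$. Then, for any $\kappa>0$,
\begin{equation}\label{result}
\sup_{t\le T}\,\max_k\Big|\,\E|V_k(t/\eps^2)|^2-n(t,k)\Big|\longrightarrow0
\end{equation}
when $\eps\to0$, $\delta\to0$ and $N\delta\to\infty$, with $\delta\ge\eps^{2-\kappa}$ and $N$ between two negative powers of $\eps$. Theorem \ref{th1} gives the rate. A few comments are in order.
\begin{itemize}
\item There is no smallness condition on $T$ or on $n_0-\gamma$, and no averaging in $k$.
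\item The noise needs a time $1/\delta$ to randomize the phases, and the kinetic time is $\eps^{-2}$. Our condition on $\delta$ thus covers every power law for which the first time is shorter than the second. We prove nothing for $\delta\lesssim\eps^2$.
\item In the setting of \cite{Faou}, Theorem \ref{th2} replaces the conditions $\delta\gg\eps^{1/4}$ and $N\gg\delta^{-3}$ by $\delta\ge\eps^{2-\kappa}$ and $N\gg\delta^{-1}$, and removes the cells. Corollary \ref{cor1} treats the larger fluctuations $0<\alpha<1$. The polynomial upper bound on $N$ is needed only for Theorem \ref{th1} and its corollary.
\item The proof of \eqref{result} has two main steps. We first bound all the Duhamel iterates of random phase data by an induction, with no Feynman diagrams. We then have to restart this analysis from the true solution, whose phases are correlated. For this we switch the nonlinearity off on some time windows, during which the noise restores random phases. Up to a negligible error, the true solution is a finite alternating sum of such modified solutions. The constants do not deteriorate from one window to the next, which gives long times.
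\end{itemize}

Let us place these results in the literature. For the cubic Schr\"odinger equation without noise, Lukkarinen and Spohn \cite{LS} obtained the kinetic decay of equilibrium time correlations on a lattice. In dimension $d\ge3$, Deng and Hani derived the nonlinear kinetic equation for short kinetic times \cite{DH2}, and then on the lifespan of its solution \cite{DH3}. Damped and driven versions are studied in \cite{DK,GH}. For quadratic equations, \cite{ACG,Ma,Brun} concern times below the kinetic time, and \cite{dSST} reaches that time for a system governed by second order resonances. The closest nonlinear result is that of Staffilani and Tran \cite{ST}, extended to inhomogeneous data in \cite{HRST}. They treat a lattice Zakharov--Kuznetsov equation with phase noise by Feynman expansions and reach the kinetic time scale. The resonances remain broadened in \cite{ST}, and the noise in \cite{HRST} has strength $\eps^\theta$ with a small $\theta\le1$. These works allow the infinite volume limit to be taken first, which Theorem \ref{th1} does not. To our knowledge, Theorem \ref{th1} is the first derivation of a nonlinear three-wave kinetic equation on the whole interval where its solution stays bounded.

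Several of our tools come from elsewhere. Writing the solution as a finite Duhamel expansion plus a remainder controlled by a random operator is the scheme of \cite{CG,DH1}, and cutting a long time interval into layers is central in \cite{DH3}. Black, Drogin and Hern\'andez \cite{BDH} used the noncommutative Khintchine inequality to bound the Dyson series of a linear random Schr\"odinger equation without diagrams. We carry their idea over to a nonlinear equation by means of an inequality of Maurey and Pisier \cite{Pisier}. The correctors of Section \ref{sec:lin} belong to the Wiener chaos methods developed for Markov generators, see \cite{KLO,CGT}.

\section{A stochastic model}

Let $\cD^+$ be a bounded open set whose closure lies in $\{k_x>0\}$, and set
$$
\cD=\cD^+\cup(-\cD^+),\qquad \cD_N=\cD\cap\Z^2/N,\qquad \cD_N^+=\cD^+\cap\Z^2/N .
$$
Fix $\eta>0$ and a smooth even function $\psi\ge0$ with compact support in $\cD$. Put
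$$
\omega_k=k_x^3+\eta\frac{k_y^2}{k_x},\qquad \sg_k=\operatorname{sign}k_x,\qquad
\Psi_{kpq}=\sqrt{|k_xp_xq_x|}\,\psi(k)\psi(p)\psi(q).
$$
A \emph{triad} is a triple $(k,p,q)\in\cD_N^3$ with $k=p+q$. Sums over $p$ always run over triads, with $q=k-p$, and we write $\Omega_{kp}=\omega_k-\omega_p-\omega_q$. The system of \cite{Faou}, in Hamiltonian variables, is
\begin{equation}\label{model}
\dd V_k=i\omega_kV_k\,\dd t+i\sqrt{2\delta}\,V_k\circ\dd W_k+\frac{i\eps\sg_k}{N}\sum_p\Psi_{kpq}V_pV_q\,\dd t,\qquad k\in\cD_N .
\end{equation}
The $W_k$, $k\in\cD_N^+$, are independent real Brownian motions, independent of $V(0)$, and $W_{-k}=-W_k$. The solution takes its values in the real Euclidean space
$$
\cH=\{u\in\mathbb{C}^{\cD_N}\,|\,u_{-k}=\bar u_k\}.
$$
We write $|\cdot|_r$ for the $\ell^r$ norms, without normalization, and $\cF_t$ for the filtration generated by $V(0)$ and the noise.

Symmetrizing in $(p,q,-k)$ shows that $\sum_k|k_x||V_k|^2$ is conserved. Solutions are therefore global, and
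\begin{equation}\label{mass}
|V(t)|_2\le C|V(0)|_2 .
\end{equation}
This remains true if the nonlinearity is switched off on some time intervals.

\section{Invariant measure and random initial data}

Let $\gamma_k=1/|k_x|$. Let $\mu_N$ be the law under which the $V_k$, $k\in\cD_N^+$, are independent circular complex Gaussian variables with $\E|V_k|^2=\gamma_k$. This measure is invariant under \eqref{model}, see \cite[Proposition 1]{Faou}.

We use two classes of initial data. The first need not be close to $\mu_N$, nor Gaussian.

\begin{hypothesis}\label{hyp1}
The variables $V_k(0)$, $k\in\cD_N^+$, are independent and their laws are invariant under rotation. For each $r$, the moments $\E|V_k(0)|^r$ are bounded uniformly in $k$ and $N$. Moreover $\E|V_k(0)|^2=n_0(k)$, where $n_0\ge0$ is even and Lipschitz on $\cD$.
\end{hypothesis}

The second is the class considered in \cite{Faou}.

\begin{hypothesis}\label{hyp2}
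The law of $V(0)$ is $\rho_N\mu_N$ and, for some $\alpha\ge1$, some constant $C_0$ and some even Lipschitz function $g_0$ on $\cD$,
$$
\E|V_k(0)|^2=\gamma_k+N^{-\alpha}g_0(k),\qquad \|\rho_N-1\|_{L^2(\mu_N)}\le C_0N^{1-\alpha}.
$$
\end{hypothesis}

\section{Wave kinetic equation and main results}

For an even function $n$, set
$$
n[k,p]=n_pn_q-\sg_k\sg_p\,n_kn_q-\sg_k\sg_q\,n_kn_p,\qquad q=k-p .
$$
The wave kinetic equation is $\partial_tn=\cC(n)$, where $\cC(n)_k$ is $4\pi$ times the integral of $\Psi_{kpq}^2n[k,p]$ against the Dirac measure on $\{\Omega_{kp}=0\}$.\footnote{The constant $4\pi$ comes from the proof of Proposition \ref{prop:step}. It differs by a factor $2$ from the normalization of the kinetic time in \cite{Faou}.} Explicitly,
\begin{equation}\label{WK}
\cC(n)_k=\frac{2\pi}{\sqrt{3\eta}\,|k_x|}\sum_\pm\int_\R\Psi_{kpq}^2\,n[k,p]\,\dd p_x,\qquad p_y=\frac{p_xk_y}{k_x}\pm\sqrt{\frac3\eta}\,p_xq_x .
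\end{equation}
It follows that $\cC$ is a bounded quadratic map for the uniform norm, and that $\|\cC(n)\|_{\rm Lip}\le C\|n\|_\infty\|n\|_{\rm Lip}$. Lipschitz data thus have a unique local solution, which can be continued as a Lipschitz solution as long as it is bounded.

We also need a discrete quasi-resonant equation $\partial_tn^N=\cC^N(n^N)$, with
\begin{equation}\label{WKN}
\cC^N(n)_k=\sum_pQ_{kp}\,n[k,p],\qquad Q_{kp}=\frac{4\Psi_{kpq}^2}{N^2}\,\frac{\nu_{kp}\delta}{\Omega_{kp}^2+\nu_{kp}^2\delta^2}.
\end{equation}
Here $\nu_{kp}=3$ if $p$, $q$, $-k$ are distinct, and $\nu_{kp}=5$ otherwise. In the second case, which occurs for at most three $p$ for each $k$, we call the triad \emph{degenerate}. Since
\begin{equation}\label{bracket}
n[k,p]=\sg_k\,n_kn_pn_q\Big(\frac{\sg_k}{n_k}-\frac{\sg_p}{n_p}-\frac{\sg_q}{n_q}\Big)
\end{equation}
for $n>0$, the spectrum $\gamma$ is stationary for both equations. Our errors are measured by
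$$
\varrho=\frac{\eps}{\sqrt\delta}+\frac1{N\sqrt\delta},\qquad \vartheta=\delta|\log\delta|+\frac1{N\delta}.
$$

\begin{theorem}\label{th1}
Assume Hypothesis \ref{hyp1}, and let $T>0$ be such that the solution $n$ of the kinetic equation with data $n_0$ is bounded on $[0,T]$. Let $\kappa\in(0,1)$ and $b>0$. There exist positive constants $\eps_0$, $\delta_0$ and $C$ such that the following holds when $\eps\le\eps_0$ and
\begin{equation}\label{regime}
\eps^{2-\kappa}\le\delta\le\delta_0,\qquad N\delta\ge\delta_0^{-1},\qquad \eps^{-\kappa}\le N\le\eps^{-1/\kappa}.
\end{equation}
The solution $n^N$ of the discrete equation with data $n_0$ exists on $[0,T]$. For all $t\in[0,T]$ and all $k,k'\in\cD_N$ with $k'\ne\pm k$,
\begin{gather}
|n^N_k(t)-n(t,k)|\le C\vartheta,\label{est1}\\
\Big|\,\E|V_k(t/\eps^2)|^2-n_k^N(t)\Big|+\Big|\operatorname{Cov}\big(|V_k(t/\eps^2)|^2,|V_{k'}(t/\eps^2)|^2\big)\Big|\le C\eps^{-b}\varrho.\label{est2}
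\end{gather}
The constants depend on the data only through the moment bounds, $\|n_0\|_{\rm Lip}$ and $\sup|n|$.
\end{theorem}

Under \eqref{regime} we have $\varrho\le2\eps^{\kappa/2}$, so the theorem implies \eqref{result}. We do not know whether $n$ is bounded on every finite interval. For any given $T$, Gr\"onwall's lemma shows that it is bounded on $[0,T]$ if $n_0$ lies in a uniform neighbourhood of $\gamma$, which is independent of $N$, $\eps$ and $\delta$.

We turn to small fluctuations. Let $f$ and $f^N$ solve the linearizations at $\gamma$ of the continuous and discrete kinetic equations, with data $g_0$, and set
$$
F_k^N(t)=N^\alpha\big(\E|V_k(t/\eps^2)|^2-\gamma_k\big).
$$

\begin{corollary}\label{cor1}
Let $0<\alpha<1$, $T>0$, and let $g_0$ be even and Lipschitz. Assume Hypothesis \ref{hyp1} with $n_0=\gamma+N^{-\alpha}g_0$. For parameters as in Theorem \ref{th1},
$$
\sup_{t\le T}\max_k|F_k^N(t)-f(t,k)|\le C\big(N^\alpha\eps^{-b}\varrho+N^{-\alpha}+\vartheta\big).
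$$
\end{corollary}

For example, the right-hand side tends to zero if $\eps=1/N$ and $\delta=N^{-a}$, with $0<a<\min(1,2-2\alpha)$ and $b$ small.

\begin{theorem}\label{th2}
Assume Hypothesis \ref{hyp2}, and let $T>0$ and $\kappa\in(0,1)$. There exist $\eps_0>0$ and $C$ such that, if $\eps\le\eps_0$, $\eps^{2-\kappa}\le\delta\le\frac12$ and $N\delta\ge1$, then for all $t\in[0,T]$
\begin{gather}
\max_k|f_k^N(t)-f(t,k)|\le C\vartheta,\label{est3}\\
\Big(\frac1{N^2}\sum_{k\in\cD_N}|F_k^N(t)-f_k^N(t)|^2\Big)^{1/2}\le C|\log\delta|^{3/2}\varrho.\label{est4}
\end{gather}
\end{theorem}

By the Cauchy--Schwarz inequality, the error after averaging over a cell of side $h$ is at most $C(|\log\delta|^{3/2}\varrho/h+\vartheta+h)$. For $h\le\delta^2$, this is bounded by \eqref{faouerror}. Theorem \ref{th2} therefore contains the convergence to the linearized equation proved in \cite{Faou}.

\section{Concentration on the resonant manifold}

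In this section $\delta\le\frac12$ and $N\delta\ge1$. The estimates are trivial for bounded $N$, so we take $N$ large.

\begin{lemma}\label{lem:count}
For $k\in\cD_N$, $z\in\R$ and $\lambda\ge1/N$, at most $C\lambda N^2$ triads $(k,p,q)$ satisfy $|\Omega_{kp}-z|\le\lambda$. Consequently, for all $\ell>0$,
\begin{gather}
\sum_p\frac1{|\Omega_{kp}-z|+\delta}\le CN^2|\log\delta|,\qquad \sum_p\min(\ell^2,\Omega_{kp}^{-2})\le CN^2\Big(\ell+\frac{\ell^2}N\Big),\label{count1}\\
\sum_pQ_{kp}\le C,\qquad \max_pQ_{kp}+\sum_pQ_{kp}^2\le\frac{C}{N^2\delta}\le C\varrho^2.\label{count2}
\end{gather}
\end{lemma}

\begin{proof}
Let $a_0=\inf_\cD|k_x|$, and let $\mathcal V_k$ be the set of $p$ in a large fixed ball such that $|p_x|,|q_x|\ge a_0/2$. With $P=k_xp_xq_x$, a direct computation gives
\begin{equation}\label{Omega}
\Omega_{kp}=3P-\frac{\eta\,(k_xp_y-k_yp_x)^2}{P}.
\end{equation}
By symmetry we may assume $k_x>0$. On $\mathcal V_k$, use the coordinates
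$$
x=p_x-k_x/2,\qquad w=\sqrt{\eta/|P|}\,(k_xp_y-k_yp_x).
$$
Their Jacobian is bounded above and below, and
$$
\Omega_{kp}=\tfrac34k_x^3-3k_xx^2-\operatorname{sign}(P)\,w^2 .
$$
Where $P>0$, the condition $|\Omega_{kp}-z|\le\lambda$ defines an elliptic annulus of area $O(\lambda)$. Where $P<0$ we have $|x|\ge k_x/2$, so for each $w$ it confines $x$ to a set of length $O(\lambda)$. Thus
\begin{equation}\label{area}
\big|\{p\in\mathcal V_k\,|\,|\Omega_{kp}-z|\le\lambda\}\big|\le C\lambda\qquad\text{for all }\lambda>0 .
\end{equation}
For a triad, the square of side $1/N$ centred at $p$ lies in $\mathcal V_k$, and $\Omega_{kp}$ varies by $O(1/N)$ on it. This proves the first claim. The sums are bounded by cutting the bounded range of $\Omega_{kp}$ into intervals of length $\delta$, or of length $\max(1/\ell,1/N)$ for the second sum in \eqref{count1}.
\end{proof}

By \eqref{count2}, $\cC^N$ is a bounded quadratic map on $\ell^\infty$, uniformly in the parameters.

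\begin{proposition}\label{prop:cons}
If $n$ is Lipschitz, then $\max_k|\cC^N(n)_k-\cC(n)_k|\le C\vartheta\|n\|_{\rm Lip}^2$.
\end{proposition}

\begin{proof}
Normalize $\|n\|_{\rm Lip}=1$, and set $\phi(p)=4\Psi_{kpq}^2n[k,p]$ and $\Lambda(z)=3\delta/(z^2+9\delta^2)$. Replacing $\nu_{kp}$ by $3$ costs $C/(N^2\delta)$. Since $|\Lambda'|\le\Lambda/\delta$ and $1/N\le\delta$, the oscillation of $\phi(p)\Lambda(\Omega_{kp})$ on a square of side $1/N$ is at most $C\Lambda(\Omega_{kp})/(N\delta)$. By \eqref{area}, replacing the sum by an integral then costs $C/(N\delta)$.

The integral equals $\int\Lambda(z)D(z)\,\dd z$, where $D$ is the density of the image of $\phi\,\dd p$ by $\Omega_{kp}$. It is bounded, by \eqref{area}. For $|z|\le a_0^3/4$, solving \eqref{Omega} for $p_y$ gives
$$
D(z)=\sum_\pm\int\frac{|P|\,\phi(p)}{2|k_x|\sqrt{\eta P(3P-z)}}\,\dd p_x,\qquad k_xp_y=k_yp_x\pm\sqrt{P(3P-z)/\eta}.
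$$
So $D$ is Lipschitz near $0$, and $\int\Lambda D=\pi D(0)+O(\delta|\log\delta|)$. Finally, $\pi D(0)=\cC(n)_k$.
\end{proof}

As long as $|n^N-n|_\infty\le1$, Gr\"onwall's lemma now gives $|n^N-n|_\infty\le C\vartheta$. For $\delta_0$ small this proves \eqref{est1}, and in particular $n^N$ is bounded on $[0,T]$. The same argument, after polarization, proves \eqref{est3}.

\section{Iterated Duhamel formula for random phase data}\label{sec:duh}

In Sections \ref{sec:duh}--\ref{sec:end} we assume \eqref{regime}, and $\eps$ is small enough.

\subsection{Notation}
Set
$$
\tau=\frac{|\log\eps|^2}{\delta},\qquad \beta=\eps\sqrt\tau,\qquad R=\eps^{-b},\qquad t_j=j\tau,\qquad \cW_j=[t_j,t_{j+1}].
$$
We call the $\cW_j$ \emph{windows}. Note that $\tau\le\eps^{-2}$ and $\eps\le\beta\le R\varrho$. The letter $c$ denotes absolute exponents, independent of $\kappa$ and $b$. It suffices to prove \eqref{est2} with the bound $\varrho R^c$, for all small $b$. We take $b$ so small that
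$$
\beta R^c+\varrho R^c\le\eps^{\kappa/4}
$$
for each of the finitely many exponents $c$ below. Fix an integer $j_*$ with $j_*\kappa/4\ge6+1/\kappa$, and let $J=2^{j_*+2}$. Constants may depend on $J$. The letter $\cU$ denotes a subinterval of $[0,\eps^{-3}]$ of length at most $(J+2)\tau$.

For $Y$ random and $y$ deterministic, we write $Y\prec y$ if $\|Y\|_{L^r}\le C_{r,b'}\,\eps^{-b'}y$ for all $r<\infty$ and $b'>0$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(\eps^D)$ for every $D$. The constants are uniform in all parameters and indices. The relation $\prec$ is stable under products, and under maxima over $\eps^{-C}$ indices. If $Y\prec y$, then $|Y|\le\eps^{-b'}y$ w.o.p.\ for each $b'>0$. Conversely, if $|Y|\le y$ w.o.p., $Y\prec\eps^{-C}$ and $y\ge\eps^C$, then $Y\prec y$.

Let $\theta_k=\sqrt{2\delta}\,W_k$, and define $v$ and $a$ by $v=e^{-it\omega}V=e^{i\theta}a$. Products of vectors are taken componentwise. Then \eqref{model} becomes
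\begin{equation}\label{eqa}
\dot a=\eps e^{-i\theta}B_t(v,v),\qquad B_t(u,w)_k=\frac{i\sg_k}N\sum_p\Psi_{kpq}e^{-it\Omega_{kp}}u_pw_q .
\end{equation}
The bilinear map $B_t$ is symmetric and preserves $\cH$.

\subsection{Norms}
Let $\langle t\rangle=1+|t|$. For a continuous path $u$ from $\cU$ to a normed space $Y$, put
\begin{align*}
\|u\|_{\cU,Y}&=\sup_t|u(t)|_Y+\sup_{s,t}\Big(\frac\tau{\langle t-s\rangle}\Big)^{1/2}|u(t)-u(s)|_Y,\\
[u]_{\cU,Y}&=\sup_t|u(t)|_Y+\sup_{s,t}\,\langle t-s\rangle^{-1/2}\Big|\int_s^tu\Big|_Y .
\end{align*}
We often omit $\cU$, and we write $2$ and $\infty$ for $Y=\ell^2$ and $Y=\ell^\infty$. Three facts are immediate. The norm $\|\cdot\|$ is submultiplicative, up to a constant, for bounded bilinear products. On a union of adjacent windows, it is at most $C$ times the sum of the norms on the windows. A primitive of $u$ which vanishes at some point has norm $\|\cdot\|$ at most $C\sqrt\tau\,[u]$.

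Gaussian bounds on the increments of $\theta$, with Kolmogorov's criterion, give
\begin{equation}\label{noise}
\sup_\cU\|e^{\pm i\theta}\|_{\cU,\infty}\prec1,\qquad \sup_{s,t\le\eps^{-3},\ |t-s|\le1}\frac{|\theta(t)-\theta(s)|_\infty}{|t-s|^{1/4}}\prec1 .
\end{equation}

The next lemma is Young's integration argument \cite{Young} at the critical exponent.

\begin{lemma}\label{lem:young}
If $F$ is a path of linear maps from $Y_1$ to $Y$, and $u$ is a path in $Y_1$, then $[Fu]_Y\le C(\log\tau)\,[F]_{\rm op}\|u\|_{Y_1}$.
\end{lemma}

\begin{proof}
Normalize $[F]_{\rm op}=\|u\|_{Y_1}=1$. Only $\int_s^tFu$ with $\ell=t-s\ge1$ needs an argument. Divide $[s,t]$ into $2^j$ equal intervals, and let $u_j$ equal, on each of them, the value of $u$ at its left endpoint. Then $|\int Fu_0|\le\langle\ell\rangle^{1/2}$. If $2^{-j}\ell\ge1$, the integral $\int F(u_{j+1}-u_j)$ is a sum of $2^j$ terms, each bounded by
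$$
\langle2^{-j}\ell\rangle^{1/2}\big(\langle2^{-j}\ell\rangle/\tau\big)^{1/2}\le2\cdot2^{-j}\ell/\sqrt\tau .
$$
For the first $j$ with $2^{-j}\ell<1$, we have $|\int F(u-u_j)|\le2\ell/\sqrt\tau$. There are $O(\log\tau)$ steps, and $\ell/\sqrt\tau\le C\sqrt\ell$.
\end{proof}

Define a norm on vectors by
$$
|u|_X=|u|_\infty+\sup_\cU\big[\,t\mapsto B_t(u,\cdot)\,\big]_{\cU,\rm op},
$$
where the operator norm is that of $\ell^2$. Since $|B_t(u,w)|_2\le CN^{-1}|u|_1|w|_2\le C|u|_2|w|_2$, we have
\begin{equation}\label{crude}
|u|_X\le C\sqrt\tau\,|u|_2,\qquad |u|_2\le CN|u|_X .
\end{equation}
As a path of maps $u\mapsto B_t(u,\cdot)$ defined on $X$, the path $B$ satisfies $[B]\le2$. We apply Lemma \ref{lem:young} twice to $B$, and once to the multiplication by a path $f$. With $L=C(\log\tau)^2\prec1$, this gives
\begin{equation}\label{prod}
\begin{gathered}
{}[B(u,w)]_2\le L\|u\|_X\|w\|_2,\qquad [uf]_\infty\le L\|u\|_\infty[f]_\infty,\\
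[uf]_2\le L\min\big(\|u\|_\infty[f]_2,\ \|u\|_2[f]_\infty\big).
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{duh}
\Big\|\eps\int e^{-i\theta}B_t(u,w)\,\dd t\Big\|_2\le C\beta L^2\,\|e^{-i\theta}\|_\infty\|u\|_X\|w\|_2 .
\end{equation}

\subsection{Functions of Gaussian variables}
We use two known inequalities. First, if the $\mathsf A_j$ are $d\times d$ matrices and the $g_j$ are independent standard real Gaussian variables, then \cite[Theorem 1.5]{Tropp}
\begin{equation}\label{tropp}
\mathbb P\Big(\Big\|\sum g_j\mathsf A_j\Big\|\ge x\Big)\le2d\,e^{-x^2/2\mathsf v},\qquad \mathsf v=\max\Big(\Big\|\sum\mathsf A_j\mathsf A_j^*\Big\|,\Big\|\sum\mathsf A_j^*\mathsf A_j\Big\|\Big).
\end{equation}
Second, let $Z$ and $Z'$ be independent standard Gaussian vectors of $\R^d$. Let $F$ be a smooth map from $\R^d$ to a finite dimensional normed space, bounded and with bounded differential. Then \cite[Theorem 2.2]{Pisier}, for $r\ge1$,
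\begin{equation}\label{pisier}
\E|F(Z)-\E F(Z)|^r\le(\pi/2)^r\,\E|\dd F(Z)Z'|^r .
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $F:\R^d\to\cH$ be as above, with $\E F(Z)=0$. If the operator norm of $\dd F(Z)$, from $\R^d$ to $\ell^2$, is $\prec\lambda$, then $|F(Z)|_X\prec\lambda$, uniformly in $d$.
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector of $\cH$. We first show that $|g|_X\prec1$. Clearly $|g|_\infty\prec1$. For $\ell=t-s\le(J+2)\tau$, write $\int_s^tB_{t'}(g,\cdot)\,\dd t'=\sum_pg_p\mathsf A_p$. The only nonzero entries of $\mathsf A_p$ are those of index $(k,q)$ with $k=p+q$, and they are bounded by $CN^{-1}\min(\ell,|\Omega_{kp}|^{-1})$. Hence $\mathsf A_p\mathsf A_p^*$ and $\mathsf A_p^*\mathsf A_p$ are diagonal. By \eqref{count1} and the identity $\Omega_{p+q,p}=-\Omega_{q,-p}$, their sums over $p$ have norm at most $C(\ell+\ell^2/N)$. This is $\prec\ell$, because $N\delta\ge1$.

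Separate $p\in\cD_N^+$ from $p\in-\cD_N^+$, and the real part of $g_p$ from its imaginary part. Then \eqref{tropp} gives $\|\sum g_p\mathsf A_p\|\prec\sqrt\ell$. In the same way, $\|B_t(g,\cdot)\|\prec1$. These operators are Lipschitz in $s$ and $t$, with constant $C|g|_2$. The suprema can therefore be restricted to a grid of $\eps^{-C}$ points, and $|g|_X\prec1$.

Given $Z$, the vector $\dd F(Z)Z'$ is Gaussian, with covariance at most $\|\dd F(Z)\|^2\,\mathrm{Id}$. Adding an independent centred Gaussian vector to it, we obtain the law of $\|\dd F(Z)\|\,g$. Jensen's inequality gives
$$
\E|\dd F(Z)Z'|_X^r\le\E\|\dd F(Z)\|^r\;\E|g|_X^r,
$$
and we conclude by \eqref{pisier}.
\end{proof}

\subsection{Estimates on the iterates}
We say that a solution has \emph{random phase data at time $t_l$} if $v(t_l)=Ae^{i\varphi}$, where $A$ is deterministic and even, $0\le A_k\le2R$, and $\varphi$ is odd. The $\varphi_k$, $k\in\cD_N^+$, are required to be uniform, independent, and independent of the later increments of $W$.

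For such data we redefine $\theta(t)=\varphi+\sqrt{2\delta}\,(W(t)-W(t_l))$, so that $a(t_l)=A$. This multiplies each $a_k$ by a constant of modulus one, and does not change $v$. The iterates are defined by $a^{(0)}=A$, $v^{(j)}=e^{i\theta}a^{(j)}$ and
$$
a^{(j)}(t)=\int_{t_l}^te^{-i\theta}f^{(j)},\qquad f^{(j)}=\eps\sum_{j_1+j_2=j-1}B_t(v^{(j_1)},v^{(j_2)}).
$$

\begin{proposition}\label{prop:rp}
Let $\lambda_j=R(\beta R)^j$. For random phase data at the left endpoint $t_l$ of $\cU$, we have $\|a^{(j)}\|_\infty\prec\lambda_j$ for each $j$. Moreover,
$$
\|v\|_{\cU,X}\prec R,\qquad \sup_{t\in\cU}\Big|a(t)-\sum_{j\le d}a^{(j)}(t)\Big|_\infty\prec\lambda_{d+1}\quad\text{for }d=0,1,2 .
$$
\end{proposition}

\begin{proof}
\emph{Step 1: preliminaries.}
To estimate the iterates, replace $W$ by its piecewise linear interpolation on a fine grid. Write $\varphi_k$ as $2\pi$ times the normal distribution function of a standard Gaussian variable. The iterates are then smooth functions of a finite dimensional standard Gaussian vector, bounded and with bounded differential. Our bounds, like \eqref{noise}, will be uniform in the grid. They pass to the limit by Fatou's lemma, since the iterates depend continuously on $\theta$ for the uniform norm.

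A prime denotes the derivative along a unit vector of the Gaussian space. Bounds on primed quantities are understood for their supremum over this vector. The Cauchy--Schwarz inequality gives $|\theta'(t_l)|_2\le C$ and $|\theta'(t)-\theta'(s)|_2\le C\sqrt{\delta|t-s|}$. Thus $\|\theta'\|_2\le C|\log\eps|$.

For $x\in\R^2$, the translation $\varphi_k\mapsto\varphi_k+k\cdot x$ preserves the law of $\varphi$. It multiplies $v_k^{(j)}$ and $f_k^{(j)}$ by $e^{ik\cdot x}$. As $0\notin\cD$, these variables are centred. We can therefore apply Lemma \ref{lem:gauss} to $v^{(j)}(t)$, $v^{(j)}(t)-v^{(j)}(s)$, $f^{(j)}(t)$ and $\int_s^tf^{(j)}$. The paths $v^{(j)}$ and $f^{(j)}$ are H\"older continuous with constants $\prec\eps^{-C_j}$, by \eqref{noise}, so the suprema in time can again be taken on a grid. For $\lambda\ge\eps^C$ we obtain
\begin{equation}\label{transfer}
\|(v^{(j)})'\|_2\prec\lambda\ \Longrightarrow\ \|v^{(j)}\|_X\prec\lambda,\qquad\quad [(f^{(j)})']_2\prec\lambda\ \Longrightarrow\ [f^{(j)}]_\infty\prec\lambda .
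\end{equation}

\emph{Step 2: induction.}
We prove that
\begin{equation}\label{ind}
\|a^{(j)}\|_\infty+\|(v^{(j)})'\|_2+\|v^{(j)}\|_X\prec\lambda_j .
\end{equation}
For $j=0$, this follows from $(v^{(0)})'=i\theta'e^{i\theta}A$ and \eqref{transfer}. Let $j\ge1$, and assume \eqref{ind} at all lower orders. Writing $f=f^{(j)}$, we have
$$
f'=2\eps\sum_{j_1+j_2=j-1}B_t\big(v^{(j_1)},(v^{(j_2)})'\big).
$$
By \eqref{prod}, $[f']_2\prec\eps R^2(\beta R)^{j-1}=\lambda_j/\sqrt\tau$. By \eqref{transfer}, $[f]_\infty\prec\lambda_j/\sqrt\tau$. Using \eqref{prod} again, we get $[e^{-i\theta}f]_\infty\prec\lambda_j/\sqrt\tau$, and so $\|a^{(j)}\|_\infty\prec\lambda_j$. Next,
$$
(a^{(j)})'=\int_{t_l}^t\big(e^{-i\theta}f'-i\theta'e^{-i\theta}f\big),\qquad (v^{(j)})'=e^{i\theta}\big((a^{(j)})'+i\theta'a^{(j)}\big).
$$
In the terms containing $\theta'$, we estimate $\theta'$ in $\ell^2$ and the other factor in $\ell^\infty$. This gives $\|(a^{(j)})'\|_2\prec\lambda_j$, and then $\|(v^{(j)})'\|_2\prec\lambda_j$. A last application of \eqref{transfer} completes the proof of \eqref{ind}.

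\emph{Step 3: the remainder.}
Fix $d\ge3$ such that $NR\lambda_{d+1}\le\eps^8$. Let $z=a-\sum_{j\le d}a^{(j)}$ and $w=e^{i\theta}z$. Then $z(t_l)=0$ and
$$
\dot z=\eps e^{-i\theta}\Big(2\sum_{j\le d}B_t(v^{(j)},w)+B_t(w,w)+\sum_{\substack{j_1,j_2\le d\\ j_1+j_2\ge d}}B_t(v^{(j_1)},v^{(j_2)})\Big).
$$
By \eqref{crude}, \eqref{duh} and \eqref{ind}, the continuous function $y(t)=\|z\|_{[t_l,t],2}$ satisfies w.o.p.
$$
y\le R\big(\beta R\,y+\beta\sqrt\tau\,y^2+N\lambda_{d+1}\big)\qquad\text{on }\cU .
$$
Here $\beta R^2\le\frac14$ and $\beta\sqrt\tau\le\eps^{-1}$. Hence $y\le\eps^4$ implies $y\le2\eps^8$. Since $y(t_l)=0$, the last bound holds on all of $\cU$. With \eqref{crude} and \eqref{ind}, this proves the claims on an overwhelming event. Outside this event we use \eqref{mass}.
\end{proof}

\subsection{The actions over one window}
For an even vector $I$, write $\cC^N(I)_k=G_k(I)-\Gamma_k(I)I_k$, with
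$$
G_k(I)=\sum_pQ_{kp}I_pI_q,\qquad \Gamma_k(I)=2\sum_pQ_{kp}\sg_k\sg_qI_p .
$$
We also set $H_k(I)=\sum_pQ_{kp}I_p$.

A real polynomial $\Phi$ in the variables $(I_k)_{k\in\cD_N^+}$ is \emph{admissible} if it has degree at most two, contains no square $I_k^2$, and has coefficients whose absolute values sum to at most a fixed constant. For a path $a$ we write
$$
\Delta_j\Phi=\Phi(|a(t_{j+1})|^2)-\Phi(|a(t_j)|^2).
$$

\begin{proposition}\label{prop:step}
Take random phase data at time $t_l$, and let $I=A^2$. If $l+1\le j\le l+J+1$ and $\Phi$ is admissible, then
\begin{gather*}
\E\,\Delta_j\Phi=\beta^2\,\nabla\Phi(I)\cdot\cC^N(I)+O(\beta^2\varrho R^c),\\
\E|\Delta_j\Phi|^2\le C\beta^2\sum_k|\partial_k\Phi(I)|^2I_kG_k(I)+\beta^4R^c .
\end{gather*}
\end{proposition}

\begin{proof}
Let $x_k=2A_k\Re a_k^{(1)}$ and $y_k=|a_k^{(1)}|^2+2A_k\Re a_k^{(2)}$. Denote by $\Phi_{kk'}$ the coefficients of the quadratic part of $\Phi$. By Proposition \ref{prop:rp}, up to an error $\prec\beta^3R^c$,
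\begin{equation}\label{taylor}
\Phi(|a(t)|^2)=\Phi(I)+\sum_k\partial_k\Phi(I)\,(x_k+y_k)+\sum_{k\ne k'}\Phi_{kk'}\,x_kx_{k'} .
\end{equation}
Also $\sum_k|\partial_k\Phi(I)|\le CR^2$. With $\Theta_{kp}(t)=\theta_p+\theta_q-\theta_k-t\Omega_{kp}$, we have
$$
a_k^{(1)}=\frac{i\eps\sg_k}N\sum_p\Psi_{kpq}A_pA_q\int_{t_l}^te^{i\Theta_{kp}},\qquad
a_k^{(2)}=\frac{2i\eps\sg_k}N\sum_p\Psi_{kpq}A_q\int_{t_l}^te^{i\Theta_{kp}}a_p^{(1)} .
$$
Let $\zeta=\nu_{kp}\delta+i\Omega_{kp}$. For $s\ge s'$, the expectation of $e^{i(\Theta_{kp}(s)-\Theta_{kp}(s'))}$ is $e^{-\zeta(s-s')}$. Put
$$
K_{kp}(t)=\int_{t_l}^t\int_{t_l}^se^{-\zeta(s-s')}\,\dd s'\,\dd s=\frac{t-t_l}\zeta-\frac{1-e^{-\zeta(t-t_l)}}{\zeta^2}.
$$
Since $|\zeta|^{-2}\le\tau\Re\zeta^{-1}$, on any interval of length $O(\tau)$ we have
\begin{equation}\label{L2}
\E\Big|\int e^{i\Theta_{kp}}\Big|^2\le C\tau\Re\zeta^{-1}\le C\tau/\delta .
\end{equation}

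No two of $p$, $q$, $-k$ are opposite. The character $e^{i(\varphi_p+\varphi_q-\varphi_k)}$ is therefore nontrivial, and it determines the multiset $\{p,q,-k\}$. Thus $\E x_k=0$, and the contributions of two triads to the $x_k$ are orthogonal unless their multisets agree up to a global sign.

Each multiset comes from boundedly many triads. So \eqref{L2} gives
$$
\E\Big|\sum_k\partial_k\Phi(I)\big(x_k(t_{j+1})-x_k(t_j)\big)\Big|^2\le C\beta^2\sum_k|\partial_k\Phi(I)|^2I_kG_k(I).
$$
The other nonconstant terms of \eqref{taylor} are $\prec\beta^2R^c$, and the second claim follows.

For $k\ne k'$ in $\cD_N^+$, only boundedly many multisets contribute to both $x_k$ and $x_{k'}$. By \eqref{L2}, $|\E x_kx_{k'}|\le C\beta^2R^6/(N^2\delta)\le\beta^2\varrho R^c$.

It remains to compute $\E y_k$. The degenerate triads contribute $O(\beta^2R^4/(N^2\delta))$, and the next two formulas hold up to this error. In $\E|a_k^{(1)}|^2$, the index $p$ is paired with itself or with $q$, so
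$$
\E|a_k^{(1)}|^2=\frac{4\eps^2}{N^2}\sum_p\Psi_{kpq}^2I_pI_q\Re K_{kp}(t).
$$
In $\E a_k^{(2)}$, a triad $(p,p',q')$ of $a_p^{(1)}$ contributes only if $\{p',q'\}=\{k,-q\}$. Then $\Theta_{pp'}=-\Theta_{kp}$, so
$$
2A_k\Re\E a_k^{(2)}=-\frac{8\eps^2}{N^2}\sum_p\sg_k\sg_p\Psi_{kpq}^2I_kI_q\Re K_{kp}(t).
$$
Since $t_j-t_l\ge\tau$, we have
$$
K_{kp}(t_{j+1})-K_{kp}(t_j)=\tau/\zeta+O(\delta^{-2}e^{-|\log\eps|^2}).
$$
Using the symmetry between $p$ and $q$, we find that $\E y_k$ increases over $\cW_j$ by $\beta^2\cC^N(I)_k+O(\beta^2\varrho R^c)$. This proves the first claim.
\end{proof}

\section{Propagation of the random phase property}

We return to the solution of Theorem \ref{th1}. Write
$$
I(t)=|a(t)|^2=|V(t)|^2,\qquad s_j=\beta^2j=\eps^2t_j,\qquad m_T=\lfloor T/\beta^2\rfloor .
$$
For $m\le m_T$, set
$$
\err_m=\max_k\ \max_{F\in\{G,\Gamma,H\}}\big|F_k(I(t_m))-F_k(n^N(s_m))\big| .
$$
Let $m_*$ be the first $m$ such that $|a(t_m)|_\infty>R$, or $\err_m>1$, or $m=m_T$. The event $\{m<m_*\}$ belongs to $\cF_{t_m}$, and on it
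\begin{equation}\label{stop}
|a(t_m)|_\infty\le R,\qquad G_k(I(t_m))+H_k(I(t_m))\le C .
\end{equation}
We say that a path $a$ is \emph{$K$-regular} on $\cW_j$ if
$$
\|e^{i\theta}a\|_{\cW_j,X}\le K\qquad\text{and}\qquad\sup_{t\in\cW_j}|a(t)-a(t_j)|_\infty\le\beta K .
$$

\subsection{Switching off the nonlinearity}
Fix $m\le m_T$, and let $\Sigma=\{m,\dots,m+J-1\}$ and $\cU_m=[t_m,t_{m+J+2}]$. We extend each $\sigma\in\{0,1\}^\Sigma$ by $\sigma_{m+J}=\sigma_{m+J+1}=1$, and define $a^\sigma$ on $\cU_m$ by
$$
a^\sigma(t_m)=a(t_m),\qquad \dot a^\sigma=\sigma_j\,\eps e^{-i\theta}B_t(e^{i\theta}a^\sigma,e^{i\theta}a^\sigma)\quad\text{on }\cW_j .
$$
All these paths are driven by the same noise, and $a^{\mathbf 1}=a$ for $\mathbf 1=(1,\dots,1)$.

If $\sigma_l=0$, then $a^\sigma$ is constant on $\cW_l$, while each $\theta_k$ receives an independent Gaussian increment of variance $2\delta\tau$. Modulo $2\pi$, this increment has a density which differs from the uniform one by $O(e^{-\delta\tau})$. We deduce the following \emph{restart property}.

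\begin{quote}
Let $l$ be the last zero of $\sigma$. Given $\cF_{t_l}$, and if $|a^\sigma(t_l)|_\infty\le2R$, the path $a^\sigma$ has random phase data at time $t_{l+1}$ with $A=|a^\sigma(t_l)|$, up to an error $CN^2e^{-|\log\eps|^2}$ in total variation.
\end{quote}

This error is smaller than any power of $\eps$. For a function $F$ of $\sigma$ and $j\in\Sigma$, let $\sD_jF=F|_{\sigma_j=1}-F|_{\sigma_j=0}$, and let $\sD_S=\prod_{j\in S}\sD_j$. Expanding $\sD_\Sigma$ gives
\begin{equation}\label{incl}
F(\mathbf 1)=\sum_{\sigma\ne\mathbf 1}\iota_\sigma F(\sigma)+\sD_\Sigma F,\qquad \iota_\sigma=\pm1,\qquad \sum_{\sigma\ne\mathbf 1}\iota_\sigma=1 .
\end{equation}
We also have the Leibniz rule
\begin{equation}\label{leibniz}
\sD_S(F_1F_2)=\sum_{S=S_1\sqcup S_2}(\sD_{S_1}F_1)\big|_{\sigma=1\text{ on }S_2}\,(\sD_{S_2}F_2)\big|_{\sigma=0\text{ on }S_1}.
\end{equation}
The next lemma is deterministic. It shows that the last term of \eqref{incl} is negligible.

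\begin{lemma}\label{lem:diff}
Let $\cU=[t_m,t']\subset\cU_m$. Assume that $|a(t_m)|_\infty\le R$, that $\|e^{\pm i\theta}\|_{\cU,\infty}\le R$, and that $\|e^{i\theta}a^\sigma\|_{\cW_j\cap\,\cU,X}\le2R^4$ whenever $\sigma_j=1$. Then $\|\sD_Sa^\sigma\|_{\cU,2}\le\eps^5$ for all $\sigma$ and all $S\subset\Sigma$ with $|S|\ge J/4$.
\end{lemma}

\begin{proof}
Let $d_r$ be the maximum of $\|\sD_Sa^\sigma\|_{\cU,2}$ over all $\sigma$ and all $S$ with $|S|\ge2^r-1$. By \eqref{crude} and \eqref{duh}, $d_0\le CNR$.

Let $|S|\ge2^{r+1}-1$. Then $\sD_Sa^\sigma(t_m)=0$. On $\cW_j$, the time derivative of $\sD_Sa^\sigma$ vanishes if $j\notin S$ and $\sigma_j=0$. In all other cases it equals
$$
\eps e^{-i\theta}\,\sD_{S\setminus\{j\}}\,B_t(e^{i\theta}a^\sigma,e^{i\theta}a^\sigma)\big|_{\sigma_j=1}.
$$
Expand this by \eqref{leibniz}. In each term, one factor carries at least $2^r-1$ differences, so its norm $\|\cdot\|_2$ is at most $CRd_r$. The other factor is a signed sum of at most $2^J$ paths $e^{i\theta}a^{\sigma'}$ with $\sigma'_j=1$, so its norm $\|\cdot\|_X$ on $\cW_j\cap\cU$ is at most $CR^4$. As $B_t$ is symmetric, \eqref{duh} applies. Summing over the windows, we get
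$$
d_{r+1}\le C\beta L^2R^6d_r\le\eps^{\kappa/4}d_r .
$$
Hence $d_{j_*}\le CNR\,\eps^{j_*\kappa/4}\le\eps^5$. Since $J/4=2^{j_*}$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:reg}
With overwhelming probability, the following holds for all $m<m_*$.
\begin{enumerate}
\item The solution $a$ is $R^4$-regular on $\cW_0,\dots,\cW_{m+J+1}$.
\item For all $\sigma$ and all $t\in\cU_m$, we have $|a^\sigma(t)-a(t_m)|_\infty\le C\beta R^4$.
\item For $j=m+J+1$ and all admissible $\Phi$,
$$
\Delta_j\Phi(a)=\sum_{\sigma\ne\mathbf 1}\iota_\sigma\,\Delta_j\Phi(a^\sigma)+O(\beta^3).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
The following three statements hold w.o.p.
\begin{itemize}
\item[(a)] $\|e^{\pm i\theta}\|_{\cU,\infty}\le R$ for all $\cU$.
\item[(b)] If $|a(0)|_\infty\le R$, then $a$ is $R^3$-regular on $\cW_0,\dots,\cW_J$.
\item[(c)] For all $m\le m_T$ and all $\sigma\ne\mathbf 1$, with last zero $l$: if $|a^\sigma(t_l)|_\infty\le2R$, then $a^\sigma$ is $R^3$-regular on $\cW_{l+1},\dots,\cW_{m+J+1}$.
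\end{itemize}
Indeed, (a) follows from \eqref{noise}. Statement (b) is Proposition \ref{prop:rp}, applied conditionally on the moduli $|V_k(0)|$. Statement (c) follows from the same proposition, the restart property, and a union bound over $O(\eps^{-2})$ cases.

We work on this event and argue by induction on $m<m_*$. By (b) or by the induction hypothesis, $a$ is $R^4$-regular on $\cW_0,\dots,\cW_{m+J}$.

We claim that $a^\sigma$ is $R^4$-regular on $\cW_j$ whenever $\sigma_j=1$, except possibly when $\sigma=\mathbf 1$ and $j=m+J+1$. We prove this by induction on $j$. On each earlier window of $\cU_m$, the path $a^\sigma$ is constant or $R^4$-regular. By \eqref{stop}, $|a^\sigma(t_l)|_\infty\le R+C\beta R^4\le2R$ for $m\le l\le j$. If $\sigma$ has no zero before $j$, then $a^\sigma=a$ on $\cW_j$, and the claim is known. Otherwise, let $l$ be its last zero before $j$. Up to time $t_{j+1}$, the path $a^\sigma$ does not change if we set all the entries after $l$ equal to $1$. So (c) shows that it is $R^3$-regular on $\cW_j$. This proves the claim.

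Now let $j=m+J+1$, and consider $y(t')=\|e^{i\theta}a\|_{[t_j,t'],X}$ for $t'\in\cW_j$. This function is continuous, and $y(t_j)\le R^4$ by regularity on the previous window. As long as $y(t')\le2R^4$, Lemma \ref{lem:diff} applies. All the $a^\sigma$ with $\sigma\ne\mathbf 1$ are $R^3$-regular on $\cW_j$, so \eqref{incl} and \eqref{crude} give
$$
y(t')\le2^JR^3+C\sqrt\tau\,R\,\eps^5\le R^4 .
$$
This bound therefore holds on all of $\cW_j$. In the same way,
$$
|a(t)-a(t_j)|_\infty\le2^J\beta R^3+2\eps^5\le\beta R^4\qquad\text{for }t\in\cW_j .
$$
This proves (1), and (2) follows.

Finally, $\Phi(|a^\sigma|^2)$ is a combination of products of at most four coordinates of $a^\sigma$, with summable coefficients. When $\sD_\Sigma$ is applied to such a product, \eqref{leibniz} puts at least $J/4$ differences on one factor. The other factors are $O(R)$, by (2). Hence $\sD_\Sigma\Delta_j\Phi(a^\sigma)=O(R^3\eps^5)=O(\beta^3)$, and (3) follows from \eqref{incl}.
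\end{proof}

\subsection{Conditional increments}
Let $\E_m$ denote the conditional expectation given $\cF_{t_m}$, and let $\mathbf 1_m$ be the indicator function of $\{m<m_*\}$.

\begin{proposition}\label{prop:cond}
Let $\Phi$ be admissible, with $|\nabla\Phi(I)|_2\le\Lambda$ for $|I|_\infty\le4R^2$. For $j=m+J+1$, the true solution satisfies $\mathbf 1_m|\Delta_j\Phi|\prec\beta R^c$ and
\begin{gather*}
\mathbf 1_m\big|\E_m\Delta_j\Phi-\beta^2(\nabla\Phi\cdot\cC^N)(I(t_m))\big|\prec\beta^2\varrho R^c,\\
\mathbf 1_m\,\E_m|\Delta_j\Phi|^2\prec\beta^2R^2\Lambda^2+\beta^4R^c .
\end{gather*}
\end{proposition}

\begin{proof}
On $\{m<m_*\}$, all the $a^\sigma$ are bounded by $CNR$, by \eqref{mass}. By Jensen's inequality, an event whose complement is overwhelming therefore contributes $\prec\eps^D$, for every $D$, to each conditional expectation below. We may thus use the conclusions of Proposition \ref{prop:reg}. The first bound follows from (1). By (3), it suffices to prove the other two for each $a^\sigma$ with $\sigma\ne\mathbf 1$, since $\sum\iota_\sigma=1$.

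Let $l\le j-2$ be the last zero of $\sigma$, and let $I^\sigma=|a^\sigma(t_l)|^2$. By the restart property, on the event $\{|I^\sigma|_\infty\le4R^2\}$ the first two moments of $\Delta_j\Phi(a^\sigma)$ given $\cF_{t_l}$ satisfy the estimates of Proposition \ref{prop:step} with $I=I^\sigma$. By (2), this event holds and $|I^\sigma-I(t_m)|_\infty\le\beta R^c$. Replacing $I^\sigma$ by $I(t_m)$ thus changes $\nabla\Phi\cdot\cC^N$ by $O(\beta R^c)$. Moreover, \eqref{stop} gives $I_k^\sigma G_k(I^\sigma)\le CR^2$. It remains to apply $\E_m$.
\end{proof}

\section{Discrete kinetic dynamics}\label{sec:end}

We now sum the increments. Let $\mathcal T=\partial_s+\cC^N(I)\cdot\nabla$ be the derivative along the discrete kinetic equation.

\begin{proposition}\label{prop:sum}
Let $\Phi(s,I)$, $s\in[0,T]$, be deterministic and such that $\Phi$, $\partial_s\Phi$ and $\partial_s^2\Phi$ are admissible. Assume that $|\nabla\Phi|_2\le\Lambda$ for $|I|_\infty\le4R^2$. Then, for $m\le m_*$,
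$$
\Phi(s_m,I(t_m))=\Phi(0,I(0))+\beta^2\sum_{j<m}\mathcal T\Phi(s_j,I(t_j))+M_m+\mathcal E_m .
$$
Here $M_m$ is defined and centred for every $m\le m_T$, and
$$
\max_{m\le m_T}|M_m|\prec R\Lambda+\varrho R^c,\qquad \max_{m\le m_*}|\mathcal E_m|\prec\varrho R^c .
$$
\end{proposition}

\begin{proof}
Let $M_m=\sum_{J+1\le j<m}\xi_j$, where
$$
\xi_j=\mathbf 1_{j-J-1}\big(\Delta_j\Phi(s_j,\cdot)-\E_{j-J-1}\Delta_j\Phi(s_j,\cdot)\big).
$$
The variable $\xi_j$ is $\cF_{t_{j+1}}$-measurable and $\E_{j-J-1}\xi_j=0$. Along each residue class modulo $J+2$, the $\xi_j$ are therefore martingale differences. Burkholder's inequality \cite[Theorem 21.1]{Burk} bounds the $L^r$ norm of the maximum of the partial sums of such a sequence, for $r\ge2$, by
$$
C_r\Big\|\Big(\sum\E_{j-J-1}\xi_j^2\Big)^{1/2}\Big\|_{L^r}+C_r\big\|\max|\xi_j|\big\|_{L^r}.
$$
There are at most $T/\beta^2$ terms, so Proposition \ref{prop:cond} gives the bound on $M$.

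For $\mathcal E$, Proposition \ref{prop:reg} shows that w.o.p.\ the vector $I$ is $O(R^2)$, and varies by $O(\beta R^c)$, on each window with $j<m_*$. The first $J+1$ steps thus contribute $O(\beta R^c)$. At each later step,
$$
\Phi(s_{j+1},I(t_{j+1}))-\Phi(s_j,I(t_{j+1}))=\beta^2\partial_s\Phi(s_j,I(t_j))+O(\beta^3R^c).
$$
The conditional mean of $\Delta_j\Phi(s_j,\cdot)$ is given by Proposition \ref{prop:cond}, in which replacing $I(t_{j-J-1})$ by $I(t_j)$ costs $O(\beta^3R^c)$. Each of these steps contributes $\prec\beta^2\varrho R^c$ to $\mathcal E$, and the bound follows by summation.
\end{proof}

\noindent\underline{End of the proof of Theorem \ref{th1}.}
Define
$$
Y_p(s,I)=U_p(s)\big(I_p-n_p^N(s)\big),\qquad U_p(s)=\exp\int_0^s\Gamma_p(n^N).
$$
The factors $U_p^{\pm1}$ are bounded, as are the first two time derivatives of $U_p$ and $n^N_p$. A direct computation gives
$$
\mathcal TY_p=U_p\Big(G_p(I)-G_p(n^N)-\big(\Gamma_p(I)-\Gamma_p(n^N)\big)I_p\Big),
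$$
and therefore
\begin{equation}\label{drift}
|\mathcal TY_p(s_j,I(t_j))|\le C\,\err_j\,(1+I_p(t_j)).
\end{equation}
Since $|a(0)|_\infty\prec1$, Proposition \ref{prop:reg} shows that w.o.p.\ $|a(t_m)|_\infty\le2R$ for all $m\le m_*$.

\emph{The collision sums.}
Fix $k$ and $m\le m_T$, and consider one of the three differences in the definition of $\err_m$. In the case of $G_k$, we set aside the term $Q_{kp}(I_p-n_p^N)^2$ with $p=q$. By \eqref{count2}, it is $O(\varrho^2R^4)$ when $m\le m_*$. What remains is $\Phi(s_m,I(t_m))$, where
$$
\Phi=\sum_pQ_{kp}\,w_pY_p+\sum_{p\ne q}Q_{kp}\,w'_pY_pY_q
$$
and the weights $w_p$, $w_p'$ are deterministic and bounded. They depend on $k$ and $m$, but not on $s$.

Since $p\ne\pm q$ in the second sum, $\Phi$ is admissible. Each variable occurs in boundedly many terms, so \eqref{count2} allows $\Lambda=CR^2\varrho$. At time $0$ the terms of $\Phi$ are centred, and they can be split into boundedly many families of independent variables. The Marcinkiewicz--Zygmund inequality gives
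$$
\Phi(0,I(0))\prec\Big(\sum_pQ_{kp}^2\Big)^{1/2}\le C\varrho .
$$
For $j<m_*$, \eqref{drift} and \eqref{stop} give
$$
|\mathcal T\Phi(s_j,I(t_j))|\le C\,\err_j\sum_pQ_{kp}\,(1+I_p(t_j))(1+I_q(t_j))\le C\,\err_j .
$$
This last constant does not contain $R$, which is what makes Gr\"onwall's lemma usable. We apply Proposition \ref{prop:sum} and a union bound over $k$ and $m$. With overwhelming probability,
$$
\err_m\le\varrho R^c+C\beta^2\sum_{j<m}\err_j\qquad\text{for all }m\le m_*,
$$
and hence
\begin{equation}\label{gronwall}
\max_{m\le m_*}\err_m\le C\varrho R^c<1 .
\end{equation}

\emph{The amplitudes.}
Apply Proposition \ref{prop:sum} to $\Phi=Y_k$, for which $\Lambda\le C$. The initial term is $\prec1$. The sum over $j$ is $\prec\varrho R^c\le1$, by \eqref{drift} and \eqref{gronwall}. The martingale term is $\prec R$. Thus $\max_{m\le m_*}|I(t_m)|_\infty\prec R$, and w.o.p.\ this maximum is smaller than $R^2$. Together with \eqref{gronwall}, this shows that $m_*=m_T$ w.o.p.

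\emph{The moments.}
Apply Proposition \ref{prop:sum} to $\Phi=Y_k$, and to $\Phi=Y_kY_{k'}$ with $k'\ne\pm k$. The initial term and $M_m$ are centred. The other two terms are $\prec\varrho R^c$, by \eqref{drift} and \eqref{gronwall}. The event $\{m_*<m_T\}$ gives a negligible contribution, by \eqref{mass} and the moment bounds on the data. So $|\E\,\Phi(s_m,I(t_m))|\le\varrho R^c$ for all $m\le m_T$. This is \eqref{est2} at the times $s_m$.

Between two such times, and between $s_{m_T}$ and $T$, the vector $n^N$ varies by $O(\beta^2)$. The actions vary by $\prec\beta R^c$, by Proposition \ref{prop:reg}. This proves \eqref{est2} on $[0,T]$. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
Both collision operators are bounded quadratic maps which vanish at $\gamma$. For large $N$, Gr\"onwall's lemma shows that $n$ is bounded on $[0,T]$ uniformly in $N$, and that $n^N=\gamma+N^{-\alpha}f^N+O(N^{-2\alpha})$. Multiply \eqref{est2} by $N^\alpha$ and use \eqref{est3}.
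\end{proof}

\section{Linearization around the invariant measure}\label{sec:lin}

We now prove \eqref{est4}. This section is independent of Sections \ref{sec:duh}--\ref{sec:end}. The norm $\|\cdot\|$ and the scalar product are those of $L^2(\mu_N)$. Since $\mu_N$ is invariant, the Markov semigroup $P_t$ of \eqref{model} is a contraction on this space.

\subsection{The generator}
The variables $u_k=\sqrt{|k_x|}\,V_k$ are standard complex Gaussian variables under $\mu_N$. Let $\partial_k=\partial/\partial u_k$, for $k\in\cD_N$. Its adjoint is $\partial_k^*=u_k-\partial_{-k}$, and $[\partial_k,\partial_{k'}^*]=1_{k=k'}$. The polynomials
$$
e_\xi=\prod_k\frac{(\partial_k^*)^{\xi_k}}{\sqrt{\xi_k!}}\,1,\qquad \xi\in\mathbb N^{\cD_N},
$$
form an orthonormal basis, and $e_\xi$ has degree $\sum_k\xi_k$.

Put $\chi_{kpq}=\psi(k)\psi(p)\psi(q)$. The generator of \eqref{model} is $\cG=\cG_0+\eps\cA$, where
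$$
\cG_0e_\xi=\Big(i\,\omega\cdot\xi-\delta\sum_{k\in\cD_N^+}(\xi_k-\xi_{-k})^2\Big)e_\xi,\qquad \cA=\frac iN\sum_{k,p}k_x\,\chi_{kpq}\,u_pu_q\,\partial_k .
$$
Substitute $u_p=\partial_p^*+\partial_{-p}$, and likewise for $u_q$. The term with three derivatives vanishes by symmetrization, since $k_x-p_x-q_x=0$. Symmetrizing also the terms with two derivatives, we find
$$
\cA=\cA_++\cA_-,\qquad \cA_+=\frac iN\sum_{k,p}k_x\,\chi_{kpq}\,\partial_p^*\partial_q^*\partial_k,\qquad \cA_-=-\cA_+^* .
$$
Let $\Pi$ be the orthogonal projection on the kernel of $\cG_0$, which is spanned by the $e_\xi$ with $\xi_k=\xi_{-k}$ for all $k$. Let $\cR=(-\cG_0)^{-1}(1-\Pi)$ and $S=|\cR|^{1/2}$. These operators are diagonal, and the eigenvalue of $S^2$ on $e_\xi$ is at most $2/(|\omega\cdot\xi|+\delta)$.

\begin{lemma}\label{lem:fock}
On polynomials of bounded degree, with constants depending on the degree,
$$
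\|\cA_\pm\|\le C,\qquad \|S\cA_+\|+\|\cA_-S\|\le C|\log\delta|^{1/2},\qquad \|\Pi\cA_+\|\le C/N .
$$
\end{lemma}

\begin{proof}
Let $F=\sum F_\xi e_\xi$. The coefficient of $e_{\xi'}$ in $\cA_+F$ is a sum of boundedly many terms, one for each choice of $p$ and $q$ in the support of $\xi'$. Each term is at most $CN^{-1}|F_\xi|$, where $\xi'=\xi-1_k+1_p+1_q$. For any weight $w\ge0$, it follows that
$$
\sum_{\xi'}w(\xi')\,|(\cA_+F)_{\xi'}|^2\le\frac C{N^2}\sum_\xi|F_\xi|^2\sum_{k:\,\xi_k>0}\ \sum_pw(\xi-1_k+1_p+1_q).
$$
The choice $w=1$ bounds $\cA_+$. Since $\omega\cdot\xi'=\omega\cdot\xi-\Omega_{kp}$, the estimate \eqref{count1} bounds $S\cA_+$. If $\Pi e_{\xi'}\ne0$, then $-p$ lies in the support of $\xi'$. As $-p$ differs from $p$ and $q$, it lies in the support of $\xi$. This leaves boundedly many $p$, and bounds $\Pi\cA_+$. The estimates on $\cA_-$ follow by taking adjoints.
\end{proof}

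Since $\|S\|\le C\delta^{-1/2}$ and $N\delta\ge1$, we deduce that
\begin{equation}\label{sector}
\|S\cA S\|\le C\big(|\log\delta|/\delta\big)^{1/2},\qquad \|\Pi\cA S\|\le C|\log\delta|^{1/2}.
\end{equation}

\subsection{Correctors}
For real even vectors $\phi$ and $\phi'$, set
$$
(\phi,\phi')_N=\frac1{N^2}\sum_{k\in\cD_N^+}\phi_k\phi_k',\qquad
O_\phi=\frac1N\sum_{k\in\cD_N^+}\phi_k\,(|u_k|^2-1)=\frac1N\sum_{k\in\cD_N^+}\phi_k\,\partial_k^*\partial_{-k}^*1 .
$$
Then $\|O_\phi\|=|\phi|_N$, where $|\phi|_N^2=(\phi,\phi)_N$. Moreover, $\cG_0O_\phi=\cA_-O_\phi=\Pi\cA_+O_\phi=0$. Let
$$
\phi_{kp}=k_x\phi_k-p_x\phi_p-q_x\phi_q,\qquad (\cM\phi)_k=-k_x\sum_pQ_{kp}\,\gamma_k\gamma_p\gamma_q\,\phi_{kp}.
$$
By \eqref{bracket}, the linearization of $\cC^N$ at $\gamma$ maps $\gamma\phi$ to $\gamma\cM\phi$. Hence
\begin{equation}\label{fN}
f^N(t)=\gamma\,e^{t\cM}(g_0/\gamma).
\end{equation}

\begin{lemma}\label{lem:M}
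We have $\Pi\cA_-\cR\cA_+O_\phi=O_{\cM\phi}$. The operator $\cM$ is symmetric and nonpositive for $(\cdot,\cdot)_N$, and it is bounded uniformly in the parameters.
\end{lemma}

\begin{proof}
The left-hand side is a combination of the $e_\xi$ of degree two in the range of $\Pi$. It is thus determined by its scalar products with the $O_{\phi'}$. Symmetrizing in $(p,q,-k)$ gives
$$
\cA_+O_\phi=\frac i{3N^2}\sum_{k,p}\chi_{kpq}\,\phi_{kp}\,\partial_p^*\partial_q^*\partial_{-k}^*1 .
$$
The operator $\cR$ multiplies each term by $(\nu_{kp}\delta+i\Omega_{kp})^{-1}$. The scalar product of two such expressions is $3!$ times that of their symmetric kernels. The imaginary parts cancel under $(k,p)\mapsto(-k,-p)$. As $\chi_{kpq}^2=\Psi_{kpq}^2\gamma_k\gamma_p\gamma_q$, we obtain
$$
-\langle\cR\cA_+O_\phi,\cA_+O_{\phi'}\rangle=-\frac1{6N^2}\sum_{k,p}Q_{kp}\,\gamma_k\gamma_p\gamma_q\,\phi_{kp}\,\phi'_{kp}=(\cM\phi,\phi')_N .
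$$
For the last equality, replace $\phi'_{kp}$ by $3k_x\phi'_k$ by symmetry, and restrict the sum to $k\in\cD_N^+$. This proves the identity, the symmetry and the sign. By \eqref{count2}, $\cM$ is bounded on $\ell^\infty$. Being symmetric, it is also bounded on $\ell^2$.
\end{proof}

\noindent\underline{End of the proof of Theorem \ref{th2}.}
Let $\lambda=\eps(|\log\delta|/\delta)^{1/2}$, which is at most $\eps^{\kappa/3}$ for small $\eps$. Fix an integer $d\ge1+3/\kappa$, so that $\lambda^{d-1}\le\eps$. Define
$$
O_\phi^{(j)}=(\eps\cR\cA)^jO_\phi,\qquad \widetilde O_\phi=\sum_{j=0}^dO_\phi^{(j)} .
$$
Write $\cR=SUS$, with $U$ diagonal and $\|U\|\le1$. For $1\le j\le d$, Lemma \ref{lem:fock} and \eqref{sector} give $O_\phi^{(j)}=SZ_j$, where
$$
\|Z_j\|\le C\eps|\log\delta|^{1/2}\lambda^{j-1}|\phi|_N .
$$
In particular $\|O_\phi^{(j)}\|\le C\lambda^j|\phi|_N$, and $\|\widetilde O_\phi-O_\phi\|\le C\lambda|\phi|_N$.

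Since $\cG_0O_\phi^{(j)}=-\eps(1-\Pi)\cA O_\phi^{(j-1)}$ for $j\ge1$, the sum $\cG\widetilde O_\phi$ telescopes. With Lemma \ref{lem:M}, we get
$$
\cG\widetilde O_\phi=\eps^2O_{\cM\phi}+\eps\,\Pi\cA_+O_\phi^{(1)}+\eps\sum_{j=2}^{d-1}\Pi\cA O_\phi^{(j)}+\eps\cA O_\phi^{(d)} .
$$
The last three terms are bounded, respectively, by $C|\phi|_N$ times $\eps\lambda/N$, $\eps^2\lambda|\log\delta|$ and $\eps\lambda^d$. Therefore
$$
\|\cG\widetilde O_\phi-\eps^2\widetilde O_{\cM\phi}\|\le C\eps^2|\log\delta|^{3/2}\varrho\,|\phi|_N .
$$
Let $\phi(s)=e^{s\cM}\phi$, so that $|\phi(s)|_N\le|\phi|_N$. We differentiate $P_{(t-s)/\eps^2}\widetilde O_{\phi(s)}$ with respect to $s$. This is justified by It\^o's formula and \eqref{mass}, since $\widetilde O_{\phi(s)}$ is a polynomial. As $P_t$ is a contraction, we obtain for $t\le T$
\begin{equation}\label{semigroup}
\|P_{t/\eps^2}O_\phi-O_{\phi(t)}\|\le C|\log\delta|^{3/2}\varrho\,|\phi|_N .
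\end{equation}

Both functions in \eqref{semigroup} have mean zero under $\mu_N$. By the definition of $F^N$, Hypothesis \ref{hyp2} and \eqref{fN}, their scalar products with $\rho_N-1$ are
$$
N^{1-\alpha}\big(\phi,F^N(t)/\gamma\big)_N\qquad\text{and}\qquad N^{1-\alpha}\big(\phi(t),g_0/\gamma\big)_N=N^{1-\alpha}\big(\phi,f^N(t)/\gamma\big)_N .
$$
Since $\|\rho_N-1\|\le C_0N^{1-\alpha}$, it follows that
$$
\big|\big(\phi,(F^N(t)-f^N(t))/\gamma\big)_N\big|\le C|\log\delta|^{3/2}\varrho\,|\phi|_N .
$$
Taking the supremum over $|\phi|_N=1$ gives \eqref{est4}. \qed

\end{document}
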